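\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{The sharp condition for selection of subaction in the discounted problem at zero temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T(x)=d\,x$ (mod 1), let $A:S^1\to\mathbb{R}$ be Lipschitz, and let $u_{\lambda,\beta}$ solve $e^{u(x)}=\sum_{T(y)=x}e^{\beta A(y)+\lambda u(y)}$. Iturriaga, Lopes and Mengue found the limit of $W_{\lambda,\beta}=\frac1\beta\big(u_{\lambda,\beta}-\frac{P(\beta A)}{1-\lambda}\big)$ when $\lambda\to1$ and $\beta(1-\lambda)\to\infty$.

We show that, when $\beta\to\infty$ and $\beta(1-\lambda)\to c\in(0,\infty)$, the functions $W_{\lambda,\beta}$ converge uniformly to
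$$V_c(x)=\max_{\mu\in\M}\Big\{\int S(y,x)\,d\mu(y)-\frac{h_*-h(\mu)}{c}\Big\}.$$
Here $S$ is the Ma\~n\'e potential, $\M$ is the set of maximizing probabilities and $h_*$ is the maximum of the entropy $h$ on $\M$. Nothing is assumed about the Aubry set. The result is optimal: a sequence of parameters with $\lambda\to1$ and $\beta\to\infty$ gives convergence for all Lipschitz potentials, or for all smooth ones, if and only if $\beta(1-\lambda)$ has a limit in $(0,\infty]$.

When $\beta(1-\lambda)\to0$, only the maximizing probabilities of entropy $h_*$ matter. For Aubry sets of finite type we compute the limit when $1-\lambda=e^{-\gamma\beta}$, for every $\gamma$ below an explicit critical value.
\end{abstract}

\section{Introduction}

Let $X=S^1$ and $T(x)=d\,x$ (mod 1), with $d\ge2$. Everything below also applies to the full shift on $d$ symbols with the metric $2^{-n}$; in that case the word ``smooth'' should be read as ``Lipschitz''. Fix a Lipschitz potential $A:X\to\mathbb{R}$ and put $K=\Lip(A)$.

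We write $m(A)$ for the maximum of $\int A\,d\mu$ over the invariant probabilities, and $\M$ for the set of {\bf maximizing probabilities}, those which attain it. A continuous function $w$ is a {\bf subaction} if $w\circ T\ge w+A-m(A)$. It is {\bf calibrated} if, in addition, every point has a preimage where equality holds. The {\bf Ma\~n\'e potential} is
$$S(y,x)=\lim_{\varepsilon\to0}\ \sup\Big\{\sum_{j=0}^{n-1}(A-m(A))(T^jy')\ :\ n\ge1,\ \dist(y',y)<\varepsilon,\ T^ny'=x\Big\},$$
and the {\bf Aubry set} is $\Omega=\{x: S(x,x)=0\}$. General references are \cite{BLL,CLT,Ga}.

\medskip

{\bf Remark 1:} By definition, $S(\cdot,x)$ is upper semicontinuous and $S(y,x)\le w(x)-w(y)$ for every subaction $w$. We use two further facts from \cite{CLT,Ga}. An invariant probability belongs to $\M$ exactly when its support lies in $\Omega$. For $y\in\Omega$, the function $S(y,\cdot)$ is a $K$-Lipschitz calibrated subaction.

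\medskip

For $\mu\in\M$ we set
$$S_\mu(x)=\int S(y,x)\,d\mu(y).$$
Let $h$ denote the entropy, $P$ the pressure, and $L_g\phi(x)=\sum_{T(y)=x}e^{g(y)}\phi(y)$ the Ruelle operator. Put
$$h_*=\max_{\mu\in\M}h(\mu),\qquad \M_*=\{\mu\in\M:h(\mu)=h_*\},$$
$$\epsilon(\beta)=P(\beta A)-\beta m(A)-h_*.$$
The function $\epsilon$ is nonnegative and nonincreasing, and it tends to $0$ as $\beta\to\infty$.

For $\beta>0$ and $0<\lambda<1$, the {\bf discounted equation}
\begin{equation}\label{disc}
e^{u(x)}=\sum_{T(y)=x}e^{\beta A(y)+\lambda u(y)}
\end{equation}
has a unique continuous solution $u_{\lambda,\beta}$, the fixed point of a contraction. We study
$$W_{\lambda,\beta}=\frac1\beta\Big(u_{\lambda,\beta}-\frac{P(\beta A)}{1-\lambda}\Big).$$
To include the standard zero temperature problem, we also set $W_{1,\beta}=\frac1\beta\log\phi_\beta$. Here $\phi_\beta$ is the positive eigenfunction of $L_{\beta A}$ with $\int\log\phi_\beta\,d\mu_\beta=0$, and $\mu_\beta$ is the equilibrium probability of $\beta A$.

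A {\bf schedule} is a sequence $(\lambda_n,\beta_n)$ with $\lambda_n\in(0,1]$, $\lambda_n\to1$ and $\beta_n\to\infty$. We abbreviate
$$W_n=W_{\lambda_n,\beta_n},\qquad \kappa_n=\beta_n(1-\lambda_n).$$

Building on \cite{DFIZ,DFIZ1}, Iturriaga, Lopes and Mengue \cite[Theorem 2]{ILM} proved that
\begin{equation}\label{ilm}
\kappa_n\to\infty\quad\Longrightarrow\quad W_n\to V:=\max_{\mu\in\M}S_\mu\ \text{ uniformly}.
\end{equation}
They compare $\frac1\beta u_{\lambda,\beta}$ with the solution of the zero temperature equation. The error in that comparison is at most $\log d/\kappa_n$, so it does not identify the limit when $\kappa_n$ is bounded.

Our first result treats the case where $\kappa_n$ has a finite positive limit. The entropy now enters the formula. Define
$$V_c=\max_{\mu\in\M}\Big\{S_\mu-\frac{h_*-h(\mu)}{c}\Big\}\quad(0<c<\infty),\qquad V_\infty=V,\qquad V_0=\max_{\mu\in\M_*}S_\mu .$$
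These maxima are attained at each point, by upper semicontinuity.

\begin{theorem}\label{crit}
Let $A$ be Lipschitz. If $\kappa_n\to c\in(0,\infty)$, then $W_n$ converges uniformly to $V_c$, which is a calibrated subaction.
\end{theorem}

The next theorem covers $\kappa_n\to0$, and in particular the eigenfunctions ($\lambda_n=1$).

\begin{theorem}\label{zero}
Let $A$ be Lipschitz and suppose that $\kappa_n\to0$.

1. Every accumulation point $U$ of $W_n$ is a calibrated subaction and satisfies
$$U=\max_{\mu\in\M_*}\Big\{\int U\,d\mu+S_\mu\Big\}.$$

2. If $\M_*$ has only one element, then $W_n\to V_0$ uniformly.

3. If $\kappa_n>0$ and $\epsilon(\theta\beta_n)/\kappa_n\to0$ for every $\theta>0$, then $W_n\to V_0$ uniformly.
\end{theorem}

The hypothesis of item 3 holds whenever $\kappa_n>0$ and $\kappa_n^2\ge\epsilon(\sqrt{\beta_n})$. Thus each potential selects $V_0$ if $\kappa_n\to0$ slowly enough. However, no rate is slow enough for all potentials, and this gives the exact range of validity of selection.

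\begin{theorem}\label{sharp}
For a given schedule, the following are equivalent:

(a) $\kappa_n$ has a limit in $(0,\infty]$;

(b) $W_n$ converges uniformly for every Lipschitz potential;

(c) $W_n(x)-W_n(x')$ converges for all $x,x'\in X$ and every smooth potential.

Moreover, $W_n\to V$ for every Lipschitz potential if and only if $\kappa_n\to\infty$. If $\liminf\kappa_n=0$, then (c) fails for a potential with exactly two ergodic maximizing probabilities, both periodic.
\end{theorem}

Taking $\lambda_n=1$ we get, for any prescribed $\beta_n\to\infty$, a smooth potential for which $\frac1{\beta_n}\log\phi_{\beta_n}$ diverges under every normalization.

\medskip

In the last part of the paper $1-\lambda$ is allowed to be exponentially small. We call a compact invariant set $Y$ {\bf transitive} if it is the $\omega$-limit set of one of its points, and {\bf of finite type} if $T^{-1}(Y)\setminus Y$ is closed. Periodic orbits and irreducible subshifts of finite type have both properties. We will assume:

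\medskip

{\bf (F)} $\Omega\ne X$, and $\Omega$ is a disjoint union of compact forward invariant sets $\Omega_1,\dots,\Omega_k,\Omega'$. Each $\Omega_j$ is transitive, of finite type and of entropy $h_*$. The set $\Omega'$, possibly empty, carries no invariant probability of entropy $h_*$.

\medskip

Let $\mu_j$ be the probability of maximal entropy of $\Omega_j$, and let $E_j=T^{-1}(\Omega_j)\setminus\Omega_j$. Define
$$a_{ij}=\max_{y\in E_j}\big\{S_{\mu_i}(y)+A(y)-m(A)-S_{\mu_j}(Ty)\big\}.$$
A path $i_0,\dots,i_r$ in $\{1,\dots,k\}$ has length $r$ and {\bf weight} $\sum_{l=1}^r a_{i_{l-1}i_l}$. Let $-\gamma_0$ be the largest ratio of weight to length among the cycles, that is, the max-plus eigenvalue of $(a_{ij})$. For $0\le\gamma<\gamma_0$ put
$$v_j(\gamma)=\max\Big\{\sum_{l=1}^r(a_{i_{l-1}i_l}+\gamma)\ :\ r\ge0,\ i_r=j\Big\},\qquad V^\gamma=\max_j\{v_j(\gamma)+S_{\mu_j}\},$$
where the empty sum is $0$.

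\begin{theorem}\label{expo}
Let $A$ be Lipschitz and satisfy {\rm(F)}. Then $\gamma_0>0$. Suppose that $\kappa_n\to0$ and $-\frac1{\beta_n}\log(1-\lambda_n)\to\gamma\in[0,\infty]$.

1. If $\gamma<\gamma_0$, then $W_n\to V^\gamma$ uniformly. Moreover $V^0=V_0$.

2. If $\gamma>\gamma_0$, every accumulation point of $W_n$ has the form $\max_j\{U_j+S_{\mu_j}\}$, where $U_j=\gamma_0+\max_i(U_i+a_{ij})$ for all $j$.
\end{theorem}

We do not claim convergence in item 2. Example \ref{ex} shows that at $\gamma=\gamma_0$ the exponent no longer determines the limit, so the range in item 1 cannot be enlarged.

\medskip

Apart from \cite{ILM}, the closest results we know concern viscous Hamilton--Jacobi equations, where $\kappa_n$ corresponds to the ratio of discount to viscosity. Wang and Zhang \cite{WZ} proved the analogue of (\ref{ilm}) for Tonelli Hamiltonians. Mitake, Ni and Tran \cite{MNT} reached finite ratios for mechanical Hamiltonians whose Aubry set consists of finitely many nondegenerate wells. In that case they obtain the analogue of Theorem \ref{crit}, with the harmonic energy of a well in the role of minus the entropy. When the ratio tends to zero, they prove convergence if a single well has least energy; see \cite{AIPS} for the undiscounted problem. They also sketch, for power laws, a divergent example adapted from one by Liu, Tran and Yu.

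The two settings are different, and neither set of results formally contains the other. The analysis of finite ratios in \cite{MNT} uses the quadratic expansion at each well. Theorems \ref{crit} and \ref{zero} allow an arbitrary Aubry set, and Theorem \ref{sharp} decides every schedule. Item 3 of Theorem \ref{zero} and item 1 of Theorem \ref{expo} give convergence when several components are tied, the case excluded in \cite{MNT}. We know of no earlier counterpart of the limits $V^\gamma$.

Several ingredients are borrowed. The proof of Lemma \ref{key} is a form of the perturbed test function method of Evans \cite{Ev}. The use of nested subshifts with alternating entropies comes from the work of Chazottes and Hochman \cite{CH} and of Coronel and Rivera-Letelier \cite{CR} on divergence of Gibbs measures. For $\lambda=1$ and $\Omega$ a subshift of finite type, the max-plus eigenvalue problem on the components of maximal entropy, and its relation with $\epsilon(\beta)$, are due to Leplaideur and Mengue \cite{LM}.

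Sections 2 to 5 contain the proofs of Theorems \ref{crit} to \ref{expo}, in this order. Adding a constant to $A$ changes neither $W_{\lambda,\beta}$ nor $S$, so from now on $m(A)=0$.

\section{The limit of $W_{\lambda,\beta}$, when $\beta(1-\lambda)\to c$}

{\bf Remark 2:} We use the following standard facts \cite{PP,PU}. The entropy is upper semicontinuous, and the entropy of an invariant probability is the average of the entropies of its ergodic components. For Lipschitz $g$, the operator $L_g$ has a positive continuous eigenfunction $\phi$, unique up to a factor. Its eigenvalue is $e^{P(g)}$, and $\Lip(\log\phi)\le\Lip(g)$.

\medskip

We first collect some properties of $S_\mu$ (compare \cite[Lemma 3]{ILM}).

\begin{lemma}\label{mane}
Let $\mu\in\M$ and let $w$ be a subaction.

1. $S_\mu$ is a $K$-Lipschitz subaction, and $w\ge\int w\,d\mu+S_\mu$.

2. If $\mu$ is ergodic, then $w=\int w\,d\mu+S_\mu$ on $\supp\mu$, and $\int S_\mu\,d\mu=0$.

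3. If $\mu$ is ergodic and $z\in\supp\mu$, then $S(z,\cdot)=S_\mu-S_\mu(z)$.
\end{lemma}

\begin{proof}
Item 1 is obtained by integrating the statements of Remark 1.

The function $w\circ T-w-A$ is nonnegative with zero integral, so it vanishes on $\supp\mu$. Hence the difference of two subactions is continuous and invariant on $\supp\mu$, and so it is constant there when $\mu$ is ergodic. For $y\in\supp\mu$ we apply this to $w$ and $S(y,\cdot)$. Since $S(y,y)=0$, we get $S(y,x)=w(x)-w(y)$ for $x,y\in\supp\mu$. Integrating in $y$, and then in $x$, gives item 2.

In item 3, the inequality $\le$ holds because $S_\mu$ is a subaction. The subaction $w=S(z,\cdot)$ has integral $-S_\mu(z)$ by item 2, so item 1 gives $\ge$.
\end{proof}

For a continuous function $B$, let
$$P_\M(B)=\max_{\mu\in\M}\Big\{h(\mu)+\int B\,d\mu\Big\},$$
and let $\M(B)$ be the compact set of probabilities attaining this maximum. Thus $\M(0)=\M_*$. Almost every ergodic component of an element of $\M(B)$ belongs to $\M(B)$. The next lemma is well known (see \cite{CLT,LM}).

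\begin{lemma}\label{press}
Suppose that $t_n\to\infty$ and that the continuous functions $B_n$ converge uniformly to $B$. Let $\nu_n$ be an equilibrium probability of $t_nA+B_n$. Then $P(t_nA+B_n)\to P_\M(B)$, and all accumulation points of $\nu_n$ lie in $\M(B)$.
\end{lemma}

\begin{proof}
We have
$$P_\M(B_n)\le P(t_nA+B_n)=h(\nu_n)+t_n\!\int A\,d\nu_n+\int B_n\,d\nu_n\le h(\nu_n)+\int B_n\,d\nu_n.$$
So $t_n\int A\,d\nu_n$ is bounded, and the accumulation points of $\nu_n$ lie in $\M$. Both claims now follow from the same inequalities and the upper semicontinuity of $h$.
\end{proof}

\begin{lemma}\label{basic}
Let $0<\lambda\le1$, $W=W_{\lambda,\beta}$ and $\kappa=\beta(1-\lambda)$. For all $x$,
\begin{equation}\label{main}
\sum_{T(y)=x}e^{\beta[A(y)+W(y)-W(x)]-\kappa W(y)-P(\beta A)}=1,
\end{equation}
and
\begin{equation}\label{pid}
P(\beta A-\kappa W)=P(\beta A).
\end{equation}
If $\nu$ is the equilibrium probability of $\beta A-\kappa W$, then $\int W\,d\nu\le0\le\int W\,d\mu_\beta$. Finally, $\Lip(W)\le K$ and $|W|\le K$.
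\end{lemma}

\begin{proof}
Equation (\ref{main}) is (\ref{disc}), or the eigenvalue equation, written in terms of $W$. The inverse branches of $T$ contract by a factor at most $1/2$. Hence the contraction defining $u_{\lambda,\beta}$ preserves the set of $\beta K$-Lipschitz functions, and $\Lip(W)\le K$. For $\lambda=1$ this bound is in Remark 2.

By (\ref{main}), $e^{\beta W}$ is an eigenfunction of $L_{\beta A-\kappa W}$ with eigenvalue $e^{P(\beta A)}$, which gives (\ref{pid}). The variational principle gives
$$P(\beta A)-\kappa\int W\,d\mu_\beta\le P(\beta A-\kappa W)\le P(\beta A)-\kappa\int W\,d\nu .$$
This proves the two inequalities when $\kappa>0$. When $\kappa=0$ they hold by our normalization. Therefore $W$ has a zero or changes sign, and $|W|\le K$.
\end{proof}

In particular, the family $W_{\lambda,\beta}$ is relatively compact in the uniform norm.

A calibrated subaction is determined by its values on the Aubry set \cite{GL}. The following lemma, on which all our theorems depend, says that a limit subaction is determined by a smaller amount of data.

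\begin{lemma}\label{key}
Let $\beta_n\to\infty$. Let $Z_n,B_n$ be Lipschitz functions converging uniformly to $U,B$, and suppose that
\begin{equation}\label{norm}
\sum_{T(y)=x}e^{\beta_n[A(y)+Z_n(y)-Z_n(x)]+B_n(y)}=1\qquad\text{for all }x.
\end{equation}
Then $U$ is a calibrated subaction, $P_\M(B)=0$, and
$$U=\max_{\mu\in\M(B)}\Big\{\int U\,d\mu+S_\mu\Big\}.$$
\end{lemma}

\begin{proof}
The largest term in (\ref{norm}) lies in $[1/d,1]$. Taking $\frac1{\beta_n}\log$ of it and passing to the limit shows that $U$ is a calibrated subaction. Also, (\ref{norm}) gives $P(\beta_nA+B_n)=0$, so $P_\M(B)=0$ by Lemma \ref{press}.

Let $w$ be the right side of the claimed formula. By Lemma \ref{mane}, $w$ is a Lipschitz subaction and $D:=U-w\ge0$. For ergodic $\mu\in\M(B)$,
$$\int w\,d\mu\ge\int U\,d\mu+\int S_\mu\,d\mu=\int U\,d\mu.$$
By ergodic decomposition we conclude that
\begin{equation}\label{Dzero}
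\int D\,d\mu=0\qquad\text{for all }\mu\in\M(B).
\end{equation}
Suppose, for a contradiction, that $M:=\max D>0$.

We first construct a test function. For $s>0$ choose $\rho_s\in\M(B+sD)$. Then
$$h(\rho_s)+\int B\,d\rho_s\ge P_\M(B+sD)-sM\ge-sM,$$
so the accumulation points of $\rho_s$, as $s\to0$, lie in $\M(B)$. By (\ref{Dzero}),
$$P_\M(B+sD)\le s\int D\,d\rho_s=o(s).$$
Fix $s>0$ with $P_\M(B+sD)<sM$. By Lemma \ref{press}, we can then fix $t>0$ with $P(tA+B+sD)<sM$.

Put $\bar A=A+w-w\circ T\le0$. The potential $g=t\bar A+B+sD\circ T$ is cohomologous to $tA+B+sD$, so $P(g)<sM$. Choose a Lipschitz function $g'\ge g$ with $p:=P(g')<sM$, and let $e^\psi$ be the positive eigenfunction of $L_{g'}$. Then $L_ge^\psi\le e^{p+\psi}$, that is,
\begin{equation}\label{test}
\sum_{T(y)=x}e^{t\bar A(y)+B(y)+\psi(y)-\psi(x)}\le e^{p-sD(x)}\qquad\text{for all }x.
\end{equation}

Now let $x_n$ be a maximum point of $Z_n-w-\psi/\beta_n$. These functions converge uniformly to $D$, so $D(x_n)\to M$. If $T(y)=x_n$ and $\beta_n\ge t$, then
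\begin{align*}
\beta_n[A(y)+Z_n(y)-Z_n(x_n)]&\le\beta_n\bar A(y)+\psi(y)-\psi(x_n)\\
&\le t\bar A(y)+\psi(y)-\psi(x_n).
\end{align*}
Using (\ref{norm}) and (\ref{test}) at the point $x_n$, we get
$$1\le e^{\|B_n-B\|_\infty+p-sD(x_n)}\longrightarrow e^{p-sM}<1.$$
This contradiction shows that $D=0$.
\end{proof}

\noindent
\textbf{Proof of Theorem \ref{crit}:}
By compactness, it suffices to identify the limit $U$ of a convergent subsequence of $W_n$. By (\ref{main}), Lemma \ref{key} applies with
$$Z_n=W_n,\qquad B_n=-\kappa_nW_n-P(\beta_nA)\longrightarrow B=-cU-h_*.$$
So $U$ is calibrated. The identity $P_\M(B)=0$ says that
$$\int U\,d\mu\ge-\frac{h_*-h(\mu)}{c}\qquad\text{for all }\mu\in\M,$$
with equality for $\mu\in\M(B)$. The inequality and item 1 of Lemma \ref{mane} give $U\ge V_c$. The equality and Lemma \ref{key} give
$$U=\max_{\mu\in\M(B)}\Big\{S_\mu-\frac{h_*-h(\mu)}{c}\Big\}\le V_c.$$
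\qed

\section{Selection when $\beta(1-\lambda)\to0$}

We need a comparison principle.

\begin{lemma}\label{comp}
Let $\lambda<1$ and $\kappa=\beta(1-\lambda)$. If $z$ is continuous and
$$\sum_{T(y)=x}e^{\beta[A(y)+z(y)-z(x)]-\kappa z(y)-P(\beta A)}\le1\qquad\text{for all }x,$$
then $W_{\lambda,\beta}\le z$.
\end{lemma}

\begin{proof}
Write $W=W_{\lambda,\beta}$, and let $W-z$ attain its maximum $M$ at $x$. For every $y$,
$$\lambda W(y)-W(x)\le\lambda z(y)-z(x)-(1-\lambda)M.$$
Then (\ref{main}) gives $1\le e^{-\kappa M}$, so $M\le0$.
\end{proof}

\noindent
\textbf{Proof of Theorem \ref{zero}:}
We pass to a subsequence along which $W_n\to U$.

\medskip

Proof of 1.: Apply Lemma \ref{key} as in the last section. Now $B=-h_*$, and so $\M(B)=\M_*$.

\medskip

Proof of 2.: Let $\M_*=\{\mu\}$. By Lemma \ref{press}, the equilibrium probabilities of $\beta_nA$ and of $\beta_nA-\kappa_nW_n$ both converge to $\mu$. The two inequalities of Lemma \ref{basic} give $\int U\,d\mu=0$. By item 1, $U=S_\mu=V_0$.

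\medskip

Proof of 3.: For $\mu\in\M_*$, identity (\ref{pid}) gives $h_*-\kappa_n\int W_n\,d\mu\le h_*+\epsilon(\beta_n)$. Hence $\int U\,d\mu\ge0$, and $U\ge V_0$ by item 1.

For the other inequality, fix $\eta>0$ and $\theta\in(0,1)$. Put $w=V_0+\eta$ and $\bar A=A+V_0-V_0\circ T\le0$. By Lemma \ref{mane} and ergodic decomposition, $\int w\,d\mu\ge\eta$ for all $\mu\in\M_*$.

Let $\nu_n$ be the equilibrium probability of $g_n=\theta\beta_n\bar A-\kappa_nw$. This potential is cohomologous to $\theta\beta_nA-\kappa_nw$, so $\nu_n$ accumulates only on $\M_*$, by Lemma \ref{press}. Therefore, for large $n$,
$$P(g_n)\le P(\theta\beta_nA)-\kappa_n\int w\,d\nu_n\le h_*+\epsilon(\theta\beta_n)-\frac{\eta\kappa_n}{2}\le h_*\le P(\beta_nA).$$
Let $e^{\psi_n}$ be the positive eigenfunction of $L_{g_n}$ with $\min\psi_n=0$. By Remark 2,
$$0\le\psi_n\le\theta\beta_n\Lip(\bar A)+\kappa_nK.$$
Put $z_n=w+\psi_n/\beta_n$. Since $\bar A\le0$ and $z_n\ge w$, for $T(y)=x$ we have
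$$\beta_n[A(y)+z_n(y)-z_n(x)]-\kappa_nz_n(y)\le g_n(y)+\psi_n(y)-\psi_n(x).$$
So, for $z=z_n$, the sum in Lemma \ref{comp} is at most $e^{P(g_n)-P(\beta_nA)}\le1$. It follows that $W_n\le z_n$, and in the limit
$$U\le V_0+\eta+\theta\Lip(\bar A).$$
As $\bar A$ depends on neither $\eta$ nor $\theta$, we conclude that $U\le V_0$.
\qed

\section{Non-selection for the remaining schedules}

The potentials in this section are built on the following sets.

\begin{lemma}\label{sets}
For $i=1,2$ there exist a periodic point $p_i$ and compact transitive sets $Y_i^1\supset Y_i^2\supset\cdots$ containing $p_i$, such that:

1. $Y_1^1$ and $Y_2^1$ are disjoint;

2. the only invariant probability on $\bigcap_lY_i^l$ is the one on the orbit of $p_i$;

3. $h_{top}(Y_1^l)-h_{top}(Y_2^l)$ is positive for odd $l$ and negative for even $l$.
\end{lemma}

\begin{proof}
We begin in the shift on the symbols $0,\dots,d-1$. For $N\ge2$, let $Y_1(N)$ be the smallest subshift containing all infinite concatenations of the words $0^j1$, $j\ge N$. Define $Y_2(N)$ in the same way with the words $(01)^j1$, $j\ge N$. These subshifts are transitive, have positive entropy and decrease with $N$. They contain $p_1=0^\infty$ and $p_2=(01)^\infty$, respectively. They are disjoint, because $00$ occurs in every point of $Y_1(N)$ and in no point of $Y_2(N)$.

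A point of $\bigcap_NY_1(N)$ contains the symbol $1$ at most once. A point of $\bigcap_NY_2(N)$ contains the word $11$ at most once. So each intersection carries only the periodic probability. By upper semicontinuity of the entropy, $h_{top}(Y_i(N))\to0$ as $N\to\infty$.

We take $Y_i^l=Y_i(N_i(l))$, with indices chosen inductively. At step $l$, increase by one the index of the set that should have the larger entropy. Then increase the other index until item 3 holds.

None of these sequences ends in $(d-1)^\infty$. Hence the base $d$ expansion is injective on $Y_1(2)\cup Y_2(2)$, and it carries the construction to the circle.
\end{proof}

Choose smooth functions $f_l\ge0$ whose zero set is exactly $Y_1^l\cup Y_2^l$. Choose also a continuous function $\chi$ equal to $0$ near $Y_1^1$ and to $1$ near $Y_2^1$. Then $\chi\circ T-\chi$ vanishes near $Y_1^1\cup Y_2^1$. After multiplying $f_1$ by a constant, we may assume that $f_1\ge|\chi\circ T-\chi|$.

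\medskip

{\bf Remark 3:} Suppose that $A\le-Rf_1$, with $R>0$, and that $A$ vanishes exactly on $Y_1^l\cup Y_2^l$. Then $m(A)=0$, and $\M$ is the set of invariant probabilities on this union. Both $R\chi$ and $-R\chi$ are subactions. Hence
\begin{equation}\label{barrier}
S(y,x)\le-R\quad\text{if one of $x,y$ is in $Y_1^l$ and the other is in $Y_2^l$.}
\end{equation}
Moreover, a subaction is nondecreasing along the orbits in $Y_i^l$. It is then constant on their $\omega$-limit sets, and so it is constant on $Y_i^l$.

\begin{lemma}\label{osc}
If $\kappa_n\to0$, there exists a smooth potential, with exactly two ergodic maximizing probabilities, both periodic, for which $W_n(p_1)-W_n(p_2)$ does not converge.
\end{lemma}

\begin{proof}
Write $\Delta_n(A)=W_n(p_1)-W_n(p_2)$, where $W_n$ is computed for $A$. For fixed $n$, the number $\Delta_n(A)$ depends continuously on $A$ in the Lipschitz norm. If $\lambda_n<1$, this follows from the contraction property. If $\lambda_n=1$, it follows from the Lipschitz bound and the uniqueness in Remark 2.

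Consider $A_l=-\sum_{i\le l}\eta_if_i$, with $\eta_1=1$ and all $\eta_i>0$. Remark 3 applies to $A_l$ with $R=1$. Let $l$ be odd, and let $U$ be an accumulation point of $W_n$ for $A_l$. Every $\mu\in\M_*$ is carried by $Y_1^l$, so $\int U\,d\mu=U(p_1)$ and $S_\mu(p_2)\le-1$. By item 1 of Theorem \ref{zero}, $U(p_2)\le U(p_1)-1$. For even $l$ the roles of $p_1$ and $p_2$ are exchanged. Thus, whatever the positive coefficients are,
\begin{equation}\label{alt}
\liminf_{n\to\infty}\ (-1)^{l+1}\Delta_n(A_l)\ge1 .
\end{equation}

We now choose $\eta_l$ and $n_1<n_2<\cdots$ inductively, so that
\begin{equation}\label{ind}
(-1)^{i+1}\Delta_{n_i}(A_l)>\tfrac12\qquad\text{for all }i\le l.
\end{equation}
The index $n_1$ is given by (\ref{alt}). Assume (\ref{ind}) at step $l$. By continuity, these $l$ inequalities also hold for $A_{l+1}$ if $\eta_{l+1}$ is small. We require in addition that $\eta_{l+1}f_{l+1}$ have $C^{l+1}$ norm (Lipschitz norm, on the shift) at most $2^{-l}$. Then (\ref{alt}) provides $n_{l+1}$.

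The potential $A=\lim_lA_l$ is smooth, and $(-1)^{i+1}\Delta_{n_i}(A)\ge\frac12$ for all $i$. It is nonpositive, and its zero set is $\bigcap_l(Y_1^l\cup Y_2^l)$. By Lemma \ref{sets}, its ergodic maximizing probabilities are those on the orbits of $p_1$ and $p_2$.
\end{proof}

\begin{lemma}\label{distinct}
Given $0<c<c'\le\infty$, there exists a smooth potential with $V_c(p_1)=V_{c'}(p_1)$ and $V_c(p_2)\ne V_{c'}(p_2)$.
\end{lemma}

\begin{proof}
Let $h_i=h_{top}(Y_i^1)$, so that $h_1>h_2$. Take $A=-Rf_1$ with $R=h_1/c$. Then $h_*=h_1$.

Let $b\in\{c,c'\}$. The expression defining $V_b$ is affine in $\mu$, so it suffices to consider probabilities carried by one of the sets $Y_i^1$. Let $\mu$ be carried by $Y_i^1$ and let $y\in\supp\mu$. The subaction $S(y,\cdot)$ vanishes at $y$, hence on all of $Y_i^1$, by Remark 3. Thus $S_\mu(p_i)=0$. At the other periodic point $S_\mu\le-R$, by (\ref{barrier}). Since $(h_1-h_2)/b\le R$, we obtain
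$$V_b(p_1)=0,\qquad V_b(p_2)=-\frac{h_1-h_2}{b},$$
with the convention $1/\infty=0$.
\end{proof}

\noindent
\textbf{Proof of Theorem \ref{sharp}:}
Theorem \ref{crit} and (\ref{ilm}) show that (a) implies (b). Clearly (b) implies (c).

Suppose that (a) fails. If $\liminf\kappa_n=0$, we apply Lemma \ref{osc} to a subsequence; this contradicts (c) and also proves the last assertion. Otherwise $\kappa_n$ has two accumulation points $0<c<c'\le\infty$. For the potential of Lemma \ref{distinct}, the sequence $W_n(p_1)-W_n(p_2)$ then has two different accumulation points, and again (c) fails.

Finally, if $W_n\to V$ for every potential, then $\kappa_n\to c\in(0,\infty]$ by the equivalence just proved. Lemma \ref{distinct}, with $c'=\infty$, excludes $c<\infty$. The converse is (\ref{ilm}).
\qed

\section{Selection for an exponentially small discount}

In this section we assume (F) and write $S_j=S_{\mu_j}$. The set $E_j$ is compact. It is nonempty, because the backward orbit of any point is dense and $\Omega_j\ne X$.

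\medskip

{\bf Remark 4:} The sets $E_j$ and $\Omega_j$ are at positive distance from each other. Therefore $T:\Omega_j\to\Omega_j$ is an open, transitive, distance expanding map. For such a map there is a unique probability of maximal entropy, and it is ergodic and has full support. Also, a Lipschitz potential whose Ruelle operator fixes the function $1$ has pressure zero. See \cite[Chapters 4 and 5]{PU}. In particular, $\supp\mu_j=\Omega_j$, and $\M_*$ is the convex hull of $\mu_1,\dots,\mu_k$.

\begin{lemma}\label{pos}
Every cycle has negative weight. Hence $\gamma_0>0$.
\end{lemma}

\begin{proof}
Let $i_0,\dots,i_r=i_0$ be a cycle of weight $\sigma$. Choose $y_l\in E_{i_l}$ attaining $a_{i_{l-1}i_l}$, and put $z_l=Ty_l\in\Omega_{i_l}$ and $z_0=z_r$. By item 3 of Lemma \ref{mane},
$$\sigma=\sum_{l=1}^r\big[S(z_{l-1},y_l)+A(y_l)\big].$$
The subaction $w=S(z_0,\cdot)$ satisfies
$$w(z_0)=0,\qquad w(y_l)\ge w(z_{l-1})+S(z_{l-1},y_l),\qquad w(z_l)\ge w(y_l)+A(y_l).$$
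Adding these inequalities gives $w(y_r)+A(y_r)\ge\sigma$.

Each point close to $Ty_r$ has a preimage close to $y_r$. So, by the definition of $S$,
$$S(y_r,y_r)\ge A(y_r)+S(Ty_r,y_r)\ge\sigma.$$
On the other hand $y_r\notin\Omega$, because the pieces in (F) are disjoint and forward invariant. Therefore $S(y_r,y_r)<0$, and $\sigma<0$. Since $-\gamma_0$ is attained on one of the finitely many simple cycles, $\gamma_0>0$.
\end{proof}

The next lemma balances the discount against the weight of the preimages that lie outside $\Omega_j$. We write $\epsilon_n=\epsilon(\beta_n)$.

\begin{lemma}\label{leak}
Suppose that $\kappa_n\to0$ and $W_n\to U$. Put
$$U_j=\int U\,d\mu_j,\qquad G_j=U_j-\max_i(U_i+a_{ij}).$$
Then $U=\max_j\{U_j+S_j\}$, and for each $j$ we have $G_j\ge0$ and
\begin{equation}\label{low}
e^{-\beta_n(G_j+o(1))}\le\epsilon_n+\kappa_n\int W_n\,d\mu_j .
\end{equation}
If $G_j>0$, there exist invariant probabilities $\nu_n$ on $\Omega_j$ such that
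\begin{equation}\label{up}
\big(h_*-h(\nu_n)\big)+\epsilon_n+\kappa_n\int W_n\,d\nu_n\le e^{-\beta_n(G_j+o(1))}.
\end{equation}
\end{lemma}

\begin{proof}
The formula for $U$ follows from Theorem \ref{zero} and Remark 4. By Lemma \ref{mane}, $U=U_j+S_j$ on $\Omega_j$. Using both formulas we get
\begin{equation}\label{gap}
\min_{y\in E_j}\big\{U(Ty)-U(y)-A(y)\big\}=U_j-\max_i(U_i+a_{ij})=G_j.
\end{equation}
In particular $G_j\ge0$.

Define $J_n$ on $X$, and $q_n$ on $\Omega_j$, by
$$J_n=e^{\beta_n[A+W_n-W_n\circ T]-\kappa_nW_n-P(\beta_nA)},\qquad q_n(x)=\sum_{y\in E_j,\ T(y)=x}J_n(y).$$
Note that $\frac1{\beta_n}\log J_n$ converges uniformly to $A+U-U\circ T$. By (\ref{gap}),
$$\max q_n\le e^{-\beta_n(G_j+o(1))}.$$
The set $E_j$ is open in $T^{-1}(\Omega_j)$. So $T$ maps any neighborhood in $E_j$ of a minimum point in (\ref{gap}) onto a neighborhood in $\Omega_j$, which has positive $\mu_j$-measure. It follows that
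$$\int q_n\,d\mu_j\ge e^{-\beta_n(G_j+o(1))}.$$

By (\ref{main}), the sum of $J_n$ over the preimages of $x\in\Omega_j$ that lie in $\Omega_j$ equals $1-q_n(x)>0$. The function $q_n$ is Lipschitz, since $E_j$ and $\Omega_j$ are at positive distance. Hence, by Remark 4, the potential $\log J_n-\log(1-q_n\circ T)$ has pressure zero on $\Omega_j$. Every invariant probability $\nu$ on $\Omega_j$ has $\int A\,d\nu=0$. So the variational principle reads
$$-\int\log(1-q_n)\,d\nu\le\big(h_*-h(\nu)\big)+\epsilon_n+\kappa_n\int W_n\,d\nu,$$
with equality for some $\nu=\nu_n$.

Taking $\nu=\mu_j$ and using $-\log(1-q)\ge q$, we get (\ref{low}). If $G_j>0$, then $\max q_n\to0$, so $-\log(1-q_n)\le2q_n$ for large $n$. The case of equality then gives (\ref{up}).
\end{proof}

When $\Omega$ is a subshift of finite type, the following lemma is the theorem of Leplaideur and Mengue \cite{LM} mentioned in the introduction. We include a proof under (F).

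\begin{lemma}\label{rate}
$\lim_{\beta\to\infty}-\frac1\beta\log\epsilon(\beta)=\gamma_0$.
\end{lemma}

\begin{proof}
Take $\lambda_n=1$, and any $\beta_n\to\infty$ along which $W_n\to U$ and $-\frac1{\beta_n}\log\epsilon_n\to\gamma'\in[0,\infty]$. By (\ref{low}), $\gamma'\le G_j$. The opposite inequality is trivial if $G_j=0$, and follows from (\ref{up}) if $G_j>0$. Hence
$$U_j=\gamma'+\max_i(U_i+a_{ij})\qquad\text{for all }j.$$
Summing along a cycle shows that its ratio of weight to length is at most $-\gamma'$. Following maximizing indices backwards produces a cycle for which equality holds. So $\gamma'=\gamma_0$.
\end{proof}

\noindent
\textbf{Proof of Theorem \ref{expo}:}
We have $\gamma_0>0$ by Lemma \ref{pos}, and $-\frac1{\beta_n}\log\kappa_n\to\gamma$. We pass to a subsequence along which $W_n\to U$ and use the notation of Lemma \ref{leak}.

\medskip

Proof of 1.: By Lemma \ref{rate}, $\epsilon_n=o(\kappa_n)$. The right side of (\ref{low}) is then $\kappa_n(U_j+o(1))$. It follows that $U_j\ge0$ and $G_j\ge\gamma$.

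Suppose that $G_j>\gamma$. Then the right side of (\ref{up}) is $o(\kappa_n)$. Since $W_n$ is bounded, $h(\nu_n)\to h_*$, and so $\nu_n\to\mu_j$ by uniqueness of the probability of maximal entropy. Now discard the first two terms in (\ref{up}), which are nonnegative, and divide by $\kappa_n$. We get $U_j\le0$.

Thus $\min\{U_j,G_j-\gamma\}=0$ for every $j$. Equivalently,
\begin{equation}\label{obst}
U_j=\max\Big\{0,\ \max_i\,(U_i+a_{ij}+\gamma)\Big\}.
\end{equation}
Iterating (\ref{obst}) along a path ending at $j$ gives $U_j\ge v_j(\gamma)$.

For the converse, start at $j$. While the current index $i$ has $U_i>0$, move to an index $i'$ with $U_i=U_{i'}+a_{i'i}+\gamma$. No index is repeated, because a repetition would give a cycle with ratio $-\gamma>-\gamma_0$. So we reach an index $i$ with $U_i=0$, and the resulting path shows that $U_j\le v_j(\gamma)$. Therefore $U=V^\gamma$.

The schedule $\beta_n=n$, $\lambda_n=1-n^{-2}$ ($n\ge2$) has $\gamma=0$. By Lemma \ref{rate} it also satisfies the hypothesis of item 3 of Theorem \ref{zero}. Hence $V^0=V_0$.

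\medskip

Proof of 2.: Now $\kappa_n=o(\epsilon_n)$. By Lemma \ref{rate}, inequality (\ref{low}) gives $G_j\ge\gamma_0>0$, and then (\ref{up}) gives $G_j\le\gamma_0$. So $G_j=\gamma_0$ for all $j$, which is the claim.
\qed

\bigskip

The following potential was used in \cite{ILM} to show that the eigenfunctions need not select $V$. We can now locate the point where $V$ stops being selected, and describe what replaces it.

\begin{example}\label{ex}\rm
On $\{1,2\}^{\mathbb{N}}$, let $A$ depend on the first two coordinates, with
$$A(1,1)=A(2,2)=0,\qquad A(1,2)=-5,\qquad A(2,1)=-3.$$
The functions $W_n$ and $S_j$ depend only on the first coordinate, and we write them as pairs. We have $\Omega_1=\{1^\infty\}$, $\Omega_2=\{2^\infty\}$, $S_1=(0,-5)$ and $S_2=(-3,0)$. Hence
$$a_{11}=a_{22}=-8,\qquad a_{12}=-5,\qquad a_{21}=-3,\qquad\gamma_0=4.$$
All maximizing probabilities have zero entropy, so $V_c=V=(0,0)$ for every $c$. By Theorem \ref{expo}, for $0\le\gamma<4$ the limit is
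$$V^\gamma=\big(\max\{\gamma-3,0\},\ 0\big).$$
In this range, $V$ is selected exactly when $\gamma\le3$.

To go further, put $t=e^{-4\beta}$, so that $e^{P(\beta A)}=1+t$. Equation (\ref{main}) becomes
\begin{align*}
1+t-e^{-\kappa W(1)}&=e^{\beta[-3+W(2)-W(1)]-\kappa W(2)},\\
1+t-e^{-\kappa W(2)}&=e^{\beta[-5+W(1)-W(2)]-\kappa W(1)}.
\end{align*}
Suppose that $\kappa>0$ and $\kappa/t\to r\in[0,\infty)$ as $\beta\to\infty$. The two left sides are $O(t)$ and their product is $t^2e^{-\kappa(W(1)+W(2))}$. So both are of order exactly $t$, and $W(1)-W(2)\to1$.

If $r>0$, an accumulation point $(z+1,z)$ satisfies $(1+r+rz)(1+rz)=1$, with both factors positive. If $r=0$, expanding the product gives $W(1)+W(2)=O(t+\kappa/t)\to0$. In both cases
$$W\longrightarrow(z+1,z),\qquad z=-\frac12+\frac{r}{2\big(2+\sqrt{r^2+4}\,\big)}.$$
For every $\gamma>4$ we have $r=0$, and the limit is $(\frac12,-\frac12)$. At the single exponent $\gamma=\gamma_0=4$, every $z\in(-\frac12,0)$ occurs, depending on the value of $r$.
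\end{example}

\end{document}
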